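\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}_C}
\newcommand{\SU}{\mathcal{SU}_C}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{Extensions and theta divisors in genus 2: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

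\begin{abstract}
Let $C$ be a curve of genus $2$. Brivio and Favale desingularized the theta divisor of $\U(r,r)$ by a projective bundle of extensions over $\U(r-1,r)$, and showed that the theta map embeds a general fiber linearly. We give a short proof of this theorem, based on the fact that the classical theta divisor does not move in its linear system. The proof applies to the fiber over every stable bundle with finitely many line bundle quotients of degree $2$.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $C$ be a smooth complex projective curve of genus $2$ and let $r\geq 2$. In the moduli space $\U(r,r)$ of semistable bundles of rank $r$ and degree $r$, the bundles with a nonzero section form the \emph{generalized theta divisor} $\Theta_r$. Fixing the determinant $L=M^{\otimes r}$, with $M\in\Pic^1(C)$, gives a divisor $\Theta_{r,L}\subset\SU(r,L)$, see \cite{DN}. If one fixes a bundle $E$ instead, the condition $h^0(E\otimes\xi)\neq0$ usually cuts out a curve $\Theta_E\subset\Pic^0(C)$. This defines the \emph{theta map} \cite{BNR}
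$$\theta\colon\SU(r,L)\dashrightarrow|r\Theta_M|,\qquad [E]\mapsto\Theta_E .$$
It is an isomorphism in rank $2$ \cite{NR}, a double cover in rank $3$ \cite{Or}, and generically finite in every rank \cite{B2,BV}. From rank $4$ on it has base points \cite{Ra}.
\vspace{2mm}

\noindent Brivio and Favale \cite{BF} studied $\Theta_r$ and $\theta$ through the extensions
\begin{equation}\label{EQ:EXT}
0\to\OO_C\to E_v\to F\to0,\qquad [F]\in\U(r-1,r),\quad v\in\Ext^1(F,\OO_C).
\end{equation}
We reprove both of their theorems, without using any result of \cite{BF}. The first one sets the stage (Theorem \ref{THM:A}).

\begin{thmA}
The spaces $\Ext^1(F,\OO_C)$ are the fibers of a vector bundle $\mV$ of rank $2r-1$ on $\U(r-1,r)$, and $[v]\mapsto[E_v]$ is a birational morphism $\Phi\colon\PP(\mV)\to\Theta_r$.
\end{thmA}

\noindent The same holds with fixed determinant, so $\Theta_{r,L}$ is rational (Corollary \ref{COR:RAT}). The second and harder theorem concerns the restriction $\Phi_F$ of $\Phi$ to a fiber $\PP_F=\PP(\Ext^1(F,\OO_C))$ of the projection $\pi\colon\PP(\mV)\to\U(r-1,r)$. We obtain it in the following form (Theorem \ref{THM:B}).

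\begin{thmB}
For general $[F]\in\SU(r-1,L)$, the map $\theta\circ\Phi_F\colon\PP_F\to|r\Theta_M|$ is everywhere defined and is a linear embedding. More precisely, this holds whenever the set
$$Z_F=\{Q\in\Pic^2(C)\mid\Hom(F,Q)\neq0\}$$
is finite.
\end{thmB}

\noindent The proof in \cite{BF} has two parts. Base points on $\PP_F$ are excluded, when $F^*$ has finitely many maximal line subbundles and $h^0(F)\leq2$, by combining Chern class computations on $C^{(2)}$ with the theorem of Basu and Dan \cite{BD} on the stability of secant bundles. Then, under further generality assumptions, the pull-back of a hyperplane is shown to be reduced and supported on a hyperplane.
\vspace{2mm}

\noindent Here one exact sequence replaces both parts. Its coboundary is an equation of $\Theta_{E_v}$ and is linear in $v$, so it suffices to see that it is not identically zero for $v\ne0$. The reason is as follows. If it were zero, then for all but finitely many classes of effective divisors $d$ of degree $2$ the sequence \eqref{EQ:EXT} would have a unique meromorphic retraction $E_v\to\OO_C(d)$. As a function of $d$, the value of this retraction at a point $x\in C$ has at most a simple pole along the curve $\{d\geq x\}$. This curve is a theta divisor of the Jacobian, so the function is constant. Hence the retraction does not depend on $d$, it has no poles, and $v=0$. No secant bundles, Chern classes or reducedness arguments are needed, and neither is the bound on $h^0(F)$.
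\vspace{2mm}

\noindent Several ingredients are borrowed. The use of extension spaces and coboundaries to study $\theta$ goes back to \cite{NR}, and in rank $2$ the linear embedding is \cite[Lemme 3.6]{B1}, as recalled in \cite[\S2.1.1]{PP}. Pauly \cite[\S2.1]{Pa} excludes base points from certain spaces of rank $4$ extensions by another method, using evaluation maps on $C$. Comparing the two projections of $C\times\Pic^2(C)$, as we do, is the basic device of the Fourier--Mukai transform \cite{Muk}, which also underlies Raynaud's examples \cite{Ra}; we need none of that theory. The finiteness of $Z_F$ for general $F$ is known \cite{LN,RT}, and we include a standard tangent space proof. For Theorem A we keep the construction of \cite{BF} and only shorten the verifications.
\vspace{2mm}

\noindent Section \ref{SEC:1} collects the background. Theorem A is proved in Section \ref{SEC:2} and Theorem B in Section \ref{SEC:3}.

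\section{Background and standard facts}\label{SEC:1}

\noindent Projective spaces parametrize lines. For any variety $T$, we write $p$ and $q$ for the projections of $C\times T$ to $C$ and to $T$. For a coherent sheaf $G$ on $C$, Riemann--Roch reads $\chi(G)=\deg G-\rk G$.

\subsection{Moduli spaces and theta divisors}\label{SUB:THETA}

The moduli spaces $\U(r,n)$ and $\SU(r,L)$ are irreducible and projective, of dimensions $r^2+1$ and $r^2-1$. When rank and degree are coprime they are smooth, all their points are stable, they carry a Poincar\'e bundle, and $T_{[F]}\U(r,n)=\Ext^1(F,F)$; see \cite{LP}. The loci $\Theta_r\subset\U(r,r)$ and $\Theta_{r,L}\subset\SU(r,L)$ defined by $h^0(\gr E)\neq0$ are integral divisors \cite{DN}.

If $\mc G$ is a vector bundle on $C\times T$, then locally on $T$ there is a matrix $A\colon\OO_T^a\to\OO_T^b$ whose kernel and cokernel are $q_*\mc G$ and $R^1q_*\mc G$, also after any base change. If $h^0(\mc G_t)$ is constant, both sheaves are locally free and commute with base change \cite[\S5]{Mum}. By relative Serre duality, the transpose of $A$ plays the same role for $\mc G^*\otimes p^*\omega_C$.

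Let $E$ be semistable of rank $r$ with $\det E=M^{\otimes r}$ and $\deg M=1$. For the family $E\otimes\xi$, $\xi\in\Pic^0(C)$, the matrix $A$ is square. One says that $E$ \emph{admits a theta divisor} if $\det A$ is not identically zero. In that case $\Theta_E$ is the divisor with local equation $\det A$. It belongs to $|r\Theta_M|$, where $\Theta_M=\{\xi\mid h^0(M\otimes\xi)\ne0\}$, and $\theta$ is regular at $[E]$; see \cite{BNR,DN}.

From now on we identify $\Pic^0(C)$ with
$$J=\Pic^2(C)\qquad\text{by}\qquad\xi\mapsto Q=\omega_C\otimes\xi^{-1},$$
so that the Serre dual of $E\otimes\xi$ is $E^*\otimes Q$. The ideal generated by the determinant of a square matrix depends only on its cokernel: it is the zeroth Fitting ideal \cite[\S20.2]{Ei}. Since transposition does not change $\det A$, for any nonempty open $U\subset J$ and any Poincar\'e line bundle $\mc Q$ on $C\times U$,
\begin{equation}\label{EQ:FITT}
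\Theta_E|_U\ \text{ is defined by the zeroth Fitting ideal of }\ R^1q_*(p^*E^*\otimes\mc Q),
\end{equation}
and $E$ admits a theta divisor exactly when this ideal is nonzero.

\subsection{The universal divisor of degree $2$}\label{SUB:UNIV}

Let $U\subset J$ be the complement of a finite set containing $\omega_C$. As $J$ is a smooth surface, every section over $U$ of a line bundle on $J$ extends uniquely to $J$ (Hartogs).

Each $Q\in U$ has $h^0(Q)=1$ and $h^1(Q)=0$, and the Abel map identifies $U$ with an open subset of $C^{(2)}$. Let $D\subset C\times U$ be the universal divisor \cite[Ch.~IV, \S2]{ACGH}, and let $\sigma$ be the canonical section of $\OO(D)$. On $C\times\{Q\}$, the divisor $D$ cuts out the unique member of $|Q|$. Thus $\OO(D)$ is a Poincar\'e line bundle, and
\begin{equation}\label{EQ:PUSH}
q_*\OO(D)=\OO_U\cdot\sigma,\qquad R^1q_*\OO(D)=0 .
\end{equation}
On $\{x\}\times U$, it cuts out the restriction of the reduced curve $W_x=\{\OO_C(x+y)\mid y\in C\}$. This is a translate of the classical theta divisor, a principal polarization, so $h^0(J,\OO_J(W_x))=1$. For a vector bundle $G$ on $C$ we put $G(D)=p^*G\otimes\OO(D)$.

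\begin{lemma}\label{LEM:CONST}
Every section $\tau$ of $G(D)$ on $C\times U$ has the form $\sigma\cdot p^*t$ with $t\in H^0(C,G)$.
\end{lemma}

\begin{proof}
By Hartogs and $h^0(\OO_J(W_x))=1$, the space of sections of $\OO(D)$ on $\{x\}\times U$ is the line spanned by $\sigma$. So on this slice $\tau=\sigma\cdot t(x)$ for a unique vector $t(x)$ in the fiber of $G$ at $x$. Given $x_0\in C$, choose $Q\in U\setminus W_{x_0}$. Then $t(x)=\tau(x,Q)/\sigma(x,Q)$ near $x_0$, so $t$ is a regular section.
\end{proof}

\section{The divisors $\Theta_r$ and $\Theta_{r,L}$}\label{SEC:2}

\noindent We first express stability in terms of $\chi$. A bundle $E$ of rank $r$ and degree $r$ has $\chi(E)=0$. It is semistable (resp.\ stable) if and only if $\chi(G)\le0$ (resp.\ $\chi(G)<0$) for all subsheaves $0\neq G\subsetneq E$. A coherent sheaf $F$ of rank $r-1$ and degree $r$ has $\chi(F)=1$, and
\begin{equation}\label{EQ:STAB}
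F\text{ is a stable bundle}\iff\chi(S)\leq0\ \text{ for all subsheaves }S\subsetneq F .
\end{equation}
Indeed, stability gives $\chi(S)<\rk S/(r-1)\leq1$ for $0\ne S\subsetneq F$. Conversely, the right-hand side excludes torsion, and shows that proper subsheaves have slope at most $1<\mu(F)$.

\begin{lemma}\label{LEM:STAB}
Let $0\to\OO_C\to E\to F\to0$ be an exact sequence of sheaves, where $E$ is a bundle of rank $r$ and degree $r$.
\begin{enumerate}
\item If $E$ is stable, then $F$ is a stable bundle.
\item If $F$ is a stable bundle and the sequence does not split, then $E$ is semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $G\subset E$ is the preimage of $S\subsetneq F$, then $\chi(S)=\chi(G)+1\leq0$. Apply \eqref{EQ:STAB}.

(2) Let $G\subset E$ have image $S\subset F$, so that $\chi(G)=\chi(G\cap\OO_C)+\chi(S)$. The first term is at most $-1$ unless $G\cap\OO_C=0$. The second is at most $0$ unless $S=F$, when it is $1$. So $\chi(G)>0$ would make $G\to F$ an isomorphism and split the sequence.
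\end{proof}

\begin{theorem}\label{THM:A}
There is a vector bundle $\mV$ of rank $2r-1$ on $\U(r-1,r)$ with fibers $\Ext^1(F,\OO_C)$, and $\Phi\colon\PP(\mV)\to\Theta_r$, $[v]\mapsto[E_v]$, is a birational morphism.
\end{theorem}

\begin{proof}
Let $\mc P$ be a Poincar\'e bundle on $C\times\U(r-1,r)$. Stability gives $h^0(F^*)=0$, hence $h^1(F^*)=2r-1$, for every $[F]$. So $\mV=R^1q_*\mc P^*$ is the required bundle. Let $\mc P'$ be the pull-back of $\mc P$ to $C\times\PP(\mV)$. By base change and the Leray spectral sequence,
$$\Ext^1(\mc P',q^*\OO(1))=H^0(\PP(\mV),\pi^*\mV\otimes\OO(1)).$$
The tautological section therefore defines a family of extensions whose member at $[v]$ is $E_v$. These bundles have a section and are semistable by Lemma \ref{LEM:STAB}(2). Hence $\Phi$ is a morphism to $\Theta_r$. Its source and target are irreducible of the same dimension, since $(r-1)^2+1+(2r-2)=r^2$.

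A general point of $\Theta_r$ is stable. Indeed, the other points are classes $[E_1\oplus E_2]$ with $[E_1]\in\Theta_a$, $[E_2]\in\U(b,b)$, $a+b=r$ and $a,b\geq1$, and these depend on at most $a^2+b^2+1<r^2$ parameters.

Let $[E]\in\Theta_r$ be stable. By Lemma \ref{LEM:STAB}(1), each nonzero section of $E$ exhibits it as a nonsplit extension \eqref{EQ:EXT}, and all points of $\Phi^{-1}([E])$ arise in this way. As the automorphisms of $E$ are scalars, two sections give the same point if and only if they are proportional. So $\Phi^{-1}([E])$ is in bijection with $\PP(H^0(E))\neq\emptyset$. Thus $\Phi$ is dominant, hence generically finite. A finite projective space is a point, so $\Phi$ has degree one.
\end{proof}

\begin{corollary}\label{COR:RAT}
Let $L\in\Pic^r(C)$ and let $\mV_L$ be the restriction of $\mV$ to $\SU(r-1,L)$. Then $\Phi$ restricts to a birational morphism $\PP(\mV_L)\to\Theta_{r,L}$, and $\Theta_{r,L}$ is rational.
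\end{corollary}

\begin{proof}
Since $\det E_v=\det F$, the same proof applies, with each of the three dimension counts lowered by $2$. Moduli spaces with fixed determinant and coprime rank and degree are rational \cite{KS}. So $\SU(r-1,L)$ is rational, and therefore so is $\PP(\mV_L)$.
\end{proof}

\section{The theta map on the fibers of $\pi$}\label{SEC:3}

\noindent Fix $L=M^{\otimes r}\in\Pic^r(C)$ and recall that $Z_F=\{Q\in J\mid\Hom(F,Q)\neq0\}$. For $[F]\in\U(r-1,r)$ and $Q\in J$, Riemann--Roch gives
\begin{equation}\label{EQ:RR}
h^1(F^*\otimes Q)=h^0(F^*\otimes Q)+1 .
\end{equation}
We begin with the only property of a general bundle that we need.

\begin{lemma}\label{LEM:GEN}
The bundles $F$ with $Z_F$ finite form a dense open subset of $\SU(r-1,L)$.
\end{lemma}

\begin{proof}
Fix $Q\in J$. The locus of $[F]\in\U(r-1,r)$ with $Q\in Z_F$ is a finite union of smooth locally closed subvarieties $Y$ on which $h^0(F^*\otimes Q)$ is constant. At a point $[F]\in Y$ choose a nonzero $\varphi\colon F\to Q$. By base change, $\varphi$ extends over a neighbourhood of $[F]$ in $Y$. So $T_{[F]}Y$ lies in the kernel of the obstruction map
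$$\varphi_*\colon H^1(F^*\otimes F)\to H^1(F^*\otimes Q).$$
This map is onto, because $\varphi$ is generically surjective and $C$ is a curve. Its target has dimension at least $2$ by \eqref{EQ:RR}. Hence $Y$ has codimension at least $2$.

As $\dim J=2$, the closed set $\{([F],Q)\mid Q\in Z_F\}\subset\U(r-1,r)\times J$ has dimension at most $\dim\U(r-1,r)$. So the set of $[F]$ over which its fiber $Z_F$ is finite is open and nonempty. This set is invariant under twisting by $\eta\in\Pic^0(C)$, because $Z_{F\otimes\eta}=Z_F\otimes\eta$. Taking $\eta^{\otimes(r-1)}=L\otimes(\det F)^{-1}$, we see that it meets the irreducible variety $\SU(r-1,L)$.
\end{proof}

\begin{theorem}\label{THM:B}
Let $[F]\in\SU(r-1,L)$ be such that $Z_F$ is finite. Then $E_v$ admits a theta divisor for every nonzero $v\in\Ext^1(F,\OO_C)$, and
$$\theta\circ\Phi_F\colon\PP_F\to|r\Theta_M|$$
is a linear embedding. In particular, this holds for general $[F]\in\SU(r-1,L)$.
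\end{theorem}

\begin{proof}
We use the notation of \S\ref{SUB:UNIV} with $U=J\setminus(Z_F\cup\{\omega_C\})$. By \eqref{EQ:RR} we have $q_*F^*(D)=0$, and $N=R^1q_*F^*(D)$ is a line bundle on $U$. Dualizing \eqref{EQ:EXT} and twisting by $D$ gives
$$0\to F^*(D)\to E_v^*(D)\to\OO(D)\to0$$
on $C\times U$. By \eqref{EQ:PUSH}, its sequence of direct images is
\begin{equation}\label{EQ:MAIN}
0\to q_*E_v^*(D)\to\OO_U\cdot\sigma\to N\to R^1q_*E_v^*(D)\to0 .
\end{equation}
Let $\delta(v)\in H^0(U,N)$ be the image of $\sigma$. Up to a sign convention, $\delta$ is the composition
$$H^1(C,F^*)\xrightarrow{\ \sigma\cdot p^*\ }H^1(C\times U,F^*(D))\longrightarrow H^0(U,N),$$
so it is linear.
\vspace{2mm}

\noindent\textbf{Claim}: $\delta$ is injective.
\vspace{2mm}

\noindent If $\delta(v)=0$, then $q_*E_v^*(D)\to\OO_U\cdot\sigma$ is an isomorphism, so $\sigma$ lifts to a global section of $E_v^*(D)$. By Lemma \ref{LEM:CONST} this lift is $\sigma\cdot p^*t$ with $t\in H^0(C,E_v^*)$. Then $t$ maps to $1\in H^0(\OO_C)$. In other words $t\colon E_v\to\OO_C$ splits \eqref{EQ:EXT}, and $v=0$. This proves the claim.
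\vspace{2mm}

\noindent Now let $v\neq0$, so that $E_v$ is semistable and $\delta(v)\ne0$. Sequence \eqref{EQ:MAIN} presents $R^1q_*E_v^*(D)$ by the $1\times1$ matrix $\delta(v)$. By \eqref{EQ:FITT}, $E_v$ admits a theta divisor, and we have an equality of divisors
\begin{equation}\label{EQ:DIV}
\Theta_{E_v}|_U=\operatorname{div}\delta(v).
\end{equation}
In particular $N\simeq\OO_J(r\Theta_M)|_U$. Fixing one such isomorphism and using Hartogs, we view $\delta$ as an injective linear map
$$\delta\colon\Ext^1(F,\OO_C)\hookrightarrow H^0(J,\OO_J(r\Theta_M)).$$
Since $J\setminus U$ is finite, \eqref{EQ:DIV} holds on all of $J$. Hence $\theta\circ\Phi_F$ is the projectivization of $\delta$, which is a linear embedding. The last assertion follows from Lemma \ref{LEM:GEN}.
\end{proof}

\begin{remark}
Some hypothesis on $F$ is necessary. For $r=4$ there are stable bundles without theta divisor \cite{Ra,Pa}, and after a twist we may take such a bundle $E$ in $\SU(4,L)$. It has a nonzero section, so by Lemma \ref{LEM:STAB}(1) it lies in $\Phi(\PP_F)$ for some $[F]\in\SU(3,L)$. For this $F$ the first assertion of Theorem \ref{THM:B} fails, and so $Z_F$ is infinite.
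\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of algebraic curves, I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BD]{BD} S. Basu, K. Dan, \emph{Stability of secant bundles on the second symmetric power of curves}, Arch. Math. (Basel) 110 (2018), 245--249.

\bibitem[B1]{B1} A. Beauville, \emph{Fibr\'es de rang deux sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta, II}, Bull. Soc. Math. France 119 (1991), 259--291.

\bibitem[B2]{B2} A. Beauville, \emph{Vector bundles and theta functions on curves of genus 2 and 3}, Amer. J. Math. 128 (2006), 607--618.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[BF]{BF} S. Brivio, F. F. Favale, \emph{Genus 2 curves and generalized theta divisors}, arXiv:1807.09102.

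\bibitem[BV]{BV} S. Brivio, A. Verra, \emph{The Brill--Noether curve of a stable vector bundle on a genus two curve}, arXiv:math/0510256.

\bibitem[DN]{DN} J.-M. Drezet, M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989), 53--94.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[KS]{KS} A. King, A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. (N.S.) 10 (1999), 519--535.

\bibitem[LN]{LN} H. Lange, P. E. Newstead, \emph{Maximal subbundles and Gromov--Witten invariants}, in: A tribute to C. S. Seshadri, Birkh\"auser, 2003, 310--322.

\bibitem[LP]{LP} J. Le Potier, \emph{Lectures on vector bundles}, Cambridge Stud. Adv. Math. 54, Cambridge University Press, 1997.

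\bibitem[Muk]{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[NR]{NR} M. S. Narasimhan, S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. (2) 89 (1969), 14--51.

\bibitem[Or]{Or} A. Ortega, \emph{On the moduli space of rank 3 vector bundles on a genus 2 curve and the Coble cubic}, J. Algebraic Geom. 14 (2005), 327--356.

\bibitem[Pa]{Pa} C. Pauly, \emph{Rank four vector bundles without theta divisor over a curve of genus two}, arXiv:0804.3001.

\bibitem[PP]{PP} C. Pauly, E. Previato, \emph{Singularities of $2\theta$-divisors in the Jacobian}, arXiv:math/9803013.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

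\bibitem[RT]{RT} B. Russo, M. Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. 8 (1999), 483--496.

\end{thebibliography}

\end{document}
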